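\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\nn}{\nonumber \\}
\newcommand{\sg}{\sigma}
\newcommand{\sv}{\bm{\sigma}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{How fast can gravity distinguish between \\ Dirac and Majorana neutrinos?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper addresses a dispute between Singh, Mobed and Papini \cite{SMP,Reply} and Nieves and Pal \cite{NP}. The former argue, from first-order perturbation theory for Gaussian wave packets in a Lense-Thirring field, that gravity separates Dirac from Majorana neutrinos at leading order in $m/E$, the ratio of mass to energy. The latter reject the Majorana spinors used there and maintain that every difference is proportional to $m/E$, as in flat space \cite{Kayser}. Menon and Thalapillil \cite{MT} later concluded from the one-graviton vertex that the two types are practically indistinguishable in any geometry with $|g_{\mu\nu}-\eta_{\mu\nu}|\ll1$. Other work computes the gravitational helicity flip along classical trajectories \cite{Dvornikov,OST,BP} or in particular metrics \cite{DDL,Senikoglu}. Closest to us is Dvornikov \cite{Dvornikov}, who found quasi-classically a complete flip on circular Schwarzschild orbits, at a rate proportional to $m/E$.

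We bound the difference for arbitrary wave packets in stationary fields without ergoregions, to all orders in the field, with constants that are optimal in the static case. The bound contains a term with {\em no factor of} $1/E$, and this term is attained. We also prove that an {\em arbitrarily weak} field, produced by matter of non-negative density, can turn a Majorana neutrino of arbitrarily high energy into an antineutrino with probability approaching one.

Throughout, the neutrino is a minimally coupled test field that feels only gravity between production and detection, and $\hbar=c=G=1$. The metric is smooth and time independent,
\be
ds^2=N^2\left[(dt+A)^2-h\right],
\label{metric}
\ee
where $h$ is a complete Riemannian three-metric, $N>0$ is bounded, and $v=\sup|A|<1$. Lengths, gradients and the gravitomagnetic field $B={\rm curl}\,A$ refer to $h$. A Lense-Thirring star is of this form, and the field is static when $A=0$.

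We write $\psi=(\psi_R,\psi_L)$, with $\gamma_5={\rm diag}(1,-1)$ and $\beta$ exchanging the two entries. Rescaling the spinor by $N^{3/2}$ removes the conformal factor in (\ref{metric}) and replaces $m$ by $mN$. In the frame $\partial_t$, $e_i-A_i\partial_t$, with $e_i$ orthonormal for $h$, the Dirac equation becomes $\cD\psi=0$, where
\be
\cD&=&i\cG\,\partial_t-\gamma_5D+\tfrac14\sv\cdot B-mN\beta,\nn
\cG&=&1-\gamma_5\,\sv\cdot A .
\label{dirac}
\ee
Here $D=-i\sv\cdot\nabla$ is the Dirac operator of $h$. The term in $B$ is the contribution of $(dt+A)\wedge dA$ to the totally antisymmetric spin connection. The conserved norm is $\|\psi\|^2=\int\psi^\dagger\cG\psi\,d{\rm vol}_h$. The Hamiltonian $H$, defined by $\cD=\cG(i\partial_t-H)$, is essentially self-adjoint on smooth compactly supported spinors, because $h$ is complete and the propagation speed is bounded \cite{Chernoff}.

As Nieves and Pal stress, the Majorana condition applies to the field operator $\nu$ and not to the wave function. For either neutrino type, a one-particle state is a positive-energy solution $\psi(t)=e^{-iHt}\psi$, and $\langle0|\nu_L|\psi\rangle=\psi_L$. For the same prepared wave functions, all $\nu_\alpha\to\nu_\beta$ amplitudes and oscillation lengths therefore coincide. The difference lies in the other field of the charged current,
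\be
\langle0|(\nu_L)^c|\psi\rangle^{\rm Maj.}=\psi_R,\quad
\langle0|(\nu_L)^c|\psi\rangle^{\rm Dirac}=0 .
\ee
The component $\psi_R$ produces a lepton of the wrong sign in the Majorana case and is sterile in the Dirac case. For normalized $\psi$ we measure the distinction by
\be
P(t)=\|\psi_R(t)\|^2=\sin^2\theta(t),\qquad 0\le\theta\le\pi/2 .
\ee
The energy of a packet is defined by $1/E=\|H^{-1}\psi\|<\infty$. We speak of {\em complete conversion in time} $T$ when $P(0)\to0$ and $P(T)\to1$ along a family with $m/E\to0$. There are three results.

(I) {\em Let $M$ be any smooth real function on space such that $M$ and $F=|\nabla M|+\frac12|M||B|$ are bounded. If $\kappa=m\sup|M|/[(1-v)E]<1$, then for all $t\ge0$}
\be
\lefteqn{|\theta(t)-\theta(0)|\le\arcsin\kappa+\frac{m}{(1-\kappa)(1-v)}}\nn
&&\times\int_0^t\!\Big[\|(N-M)\psi(s)\|+\tfrac12\|FH^{-1}\psi(s)\|\Big]ds .\qquad
\label{bound}
\ee
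The integrand is at most $\sup|N-M|+\sup F/(2E)$. In a static field, set $\epsilon=\frac12(\sup N-\inf N)$ and $g_{\max}=\sup|\nabla N|$. Taking first $M=\frac12(\sup N+\inf N)$ and then $M=N$, we find that complete conversion requires
\be
T\ge(1-o(1))\,\max\left\{\frac{\pi}{2m\epsilon},\ \frac{\pi E}{m\,g_{\max}}\right\}.
\label{limit}
\ee

(II) {\em The first limit in (\ref{limit}) is optimal. For any $0<\epsilon<1$ and $\delta>0$ there are static fields with this $\epsilon$ giving complete conversion in a time $T\le(1+\delta)\pi/(2m\epsilon)$, however large $E$ is. For weak fields $N^2\eta_{\mu\nu}$ with $|N-1|\le\epsilon$, one can reach $T\le(1+\delta)\pi^2/(4m\epsilon)$.}

(III) {\em The second limit is optimal even for weak fields with physical sources. For any $\delta>0$ there is a smooth, static, asymptotically flat solution of the Einstein-Maxwell equations, with charged dust of non-negative density and $|g_{\mu\nu}-\eta_{\mu\nu}|<\delta$ everywhere, with the following property. For every fixed $m>0$ and a sequence $E\to\infty$, it gives complete conversion in a time $T\le(1+\delta)\pi E/(m\,g_{\max})$. If its overall size is adapted to $E$, one obtains $T\le C_\delta\,m^{-1}\ln(E/m)$.}

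The proof of (I) rests on a deformation of the flat-space helicity operator $\gamma_5(H-m\beta)=\sv\cdot\bm p$, in the spirit of the symmetry operators of Ref.~\cite{CM}. The matrix $\beta$ anticommutes with $\gamma_5$ and commutes with $\sv$, so (\ref{dirac}) gives
\be
\cD\gamma_5&=&\gamma_5(\cD+2mN\beta),\nn
\cD\gamma_5\beta&=&\gamma_5\beta\left(2i\partial_t+\tfrac12\sv\cdot B-\cD\right),\nn
{}[\cD,M]&=&i\gamma_5\,\sv\cdot\nabla M .
\label{algebra}
\ee
Let $\phi$ solve $\cD\phi=0$, and put $\psi=i\partial_t\phi=H\phi$ and $\chi=\gamma_5(\psi-mM\beta\phi)$. Then (\ref{algebra}) yields the exact identity
\be
\cD\chi&=&m\gamma_5\beta\Big[2(N-M)\psi\nn
&&{}+\left(i\gamma_5\sv\cdot\nabla M-\tfrac12M\sv\cdot B\right)\phi\Big].
\label{identity}
\ee
Thus $X(t)=e^{iHt}\chi(t)$ obeys $\dot X=-ie^{iHt}\cG^{-1}\cD\chi$, with $\cD\chi$ given by (\ref{identity}). We have shown this for smooth compactly supported $\phi$. Its integrated form is continuous in the graph norm of $H$, so it extends to $\phi=H^{-1}\psi$. Since $1-v\le\cG\le1+v$,
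\be
\|\dot X\|\le\frac{m}{1-v}\Big[2\|(N-M)\psi\|+\|F\phi\|\Big].
\label{speed}
\ee

We convert (\ref{speed}) into an angle, as in the geometric form of the quantum speed limit \cite{AA}. The angle $\angle(X,Y)=\arccos[{\rm Re}\langle X,Y\rangle/\|X\|\|Y\|]$ obeys the triangle inequality. Because $\gamma_5$ commutes with $\cG$, the vector $Y(t)=e^{iHt}\gamma_5\psi(t)$ has unit norm, and $\langle\psi(0),Y(t)\rangle=2P-1$. Hence $\angle(-\psi(0),Y(t))=2\theta(t)$. Next, $\|\beta\|\le\sqrt{(1+v)/(1-v)}\le1/(1-v)$ gives $\|X-Y\|\le\kappa$. It follows that $\|X\|\ge1-\kappa$ and $\angle(X,Y)\le\arcsin\kappa$. Therefore
\be
2|\theta(t)-\theta(0)|&\le&\angle(Y(t),Y(0))\nn
&\le&2\arcsin\kappa+\int_0^t\frac{\|\dot X\|}{1-\kappa}\,ds ,
\ee
which with (\ref{speed}) proves (\ref{bound}).

Results (II) and (III) concern static fields, where $H=\gamma_5D+mN\beta$, and they share one mechanism. Let $a$ be a right-handed and $b$ a left-handed unit vector. Suppose that, along a family, there are vectors $\varphi_\pm$ and numbers $\lambda_\pm>0$ with
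\be
&&\varphi_\pm=(a\pm b)/\sqrt2+o(1),\quad
\|(H-\lambda_\pm)\varphi_\pm\|=o(\omega),\nn
&&\omega=\tfrac12|\lambda_+-\lambda_-|=o(\lambda_\pm).
\label{doublet}
\ee
Projecting $\varphi_\pm$ on the spectral interval $[\lambda_\pm/2,2\lambda_\pm]$ changes it by $o(\omega/\lambda_\pm)$ and preserves (\ref{doublet}). The normalized difference $\varphi_+-\varphi_-$ is then a positive-energy state with $E=\lambda_+(1+o(1))$. By Duhamel's formula it evolves, up to a phase and an error $o(1)$, as $b\cos\omega t\mp ia\sin\omega t$. So
\be
P(t)=\sin^2\omega t+o(1),\qquad 0\le t\le T=\frac{\pi}{2\omega}.
\label{rabi}
\ee
Note also that rescaling all lengths and times preserves $E/m$, $mT$ and $\epsilon$. A family with fixed geometry and $m\to0$ is thus equivalent to one with fixed $m$ and $E\to\infty$.

To prove (II), suppose that $\pm E_0$ are simple isolated eigenvalues of $D$ in a symmetry sector preserved by $N$, with eigenspinors $e_\pm$. Then $a=(e_+,0)$ and $b=(0,e_-)$ span the eigenspace of $\gamma_5D$ at $E_0$. The bounded perturbation $mN\beta$ is off-diagonal in this basis. If $\langle e_+|N|e_-\rangle\ne0$, degenerate perturbation theory \cite{Kato} gives exact eigenvectors satisfying (\ref{doublet}) as $m\to0$, after a choice of phase, with
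\be
\omega=m\,|\langle e_+|N|e_-\rangle|+O(m^2).
\label{first}
\ee

For the weak-field statement take $h$ flat and $N=1+\epsilon\,q(2E_0z)$, with $q$ smooth, $2\pi$-periodic and $|q|\le1$. Consider spinors with $\sg_3=1$ that depend only on $z$ and are antiperiodic under $z\to z+\pi/E_0$. On these, $D=-i\partial_z$ has the odd multiples of $E_0$ as simple eigenvalues, and $e_\pm\propto e^{\pm iE_0z}$. The matrix element in (\ref{first}) is $\epsilon$ times the first Fourier coefficient of $q$, which tends to $2/\pi$ as $q(x)\to{\rm sgn}\cos x$. This gives $T\to\pi^2/(4m\epsilon)$. To obtain normalizable states, multiply both eigenvectors by an envelope whose Fourier transform is supported in $|\bm k|\le k_0$. The residual in (\ref{doublet}) is then at most $k_0$, and we take $k_0=o(\omega)$. The field acts as a Bragg mirror that reverses the momentum and leaves the spin alone.

For the optimal constant we need $e_++e_-$ and $e_+-e_-$ to occupy different regions. We arrange this with a pair of domain-wall modes of the Jackiw-Rebbi type \cite{JR}. On $\mathbb R\times\mathbb T^2$, with periodic spinors, take the orthonormal coframe $e^j=\Lambda^j{}_i(z)dx^i$ ($j=1,2$), $e^3=dz$, where $\Lambda'=K\Lambda$ and $K(z)$ is symmetric. The metric is complete, and the symmetry of $K$ gives $\sum e^j\wedge de^j=0$. On modes $(\det\Lambda)^{-1/2}e^{ik\cdot x}u(z)$ with fixed $k\neq0$,
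\be
D=-i\sg_3\partial_z+w_1\sg_1+w_2\sg_2,\qquad w=\Lambda^{-T}k .
\ee
Here $w'=-Kw$. Any smooth, nowhere vanishing $w(z)$ can be realized by choosing $\Lambda(0)$ suitably and
$K=-(w'w^T+ww'^T)/|w|^2+(w\cdot w')ww^T/|w|^4$.
We take $w=(W,\mu)$, with $\mu>0$ constant and
\be
W=1+\tanh(z-\ell)-\tanh(z+\ell).
\ee

The operator $D_0=D-\mu\sg_2$ anticommutes with $\sg_2$. On $\sg_2=\pm1$ its square is $-\partial_z^2+W^2\pm W'$, and
\be
W^2\pm W'=1-2\,{\rm sech}^2(z\pm\ell)+O(e^{-4\ell})
\ee
uniformly in $z$. The operator $-\partial_z^2+1-2\,{\rm sech}^2z$ has the simple eigenvalue $0$, with eigenfunction ${\rm sech}\,z$, and the rest of its spectrum is $[1,\infty)$. For large $\ell$, then, $D_0^2$ has exactly one small eigenvalue for each sign of $\sg_2$, with eigenspinor $f_\pm$ localized at $z=\mp\ell$. These eigenvalues are not zero, since $W\to1$ at both ends and neither of $\exp(\pm\int W)$ is normalizable. Hence $D_0$ exchanges $f_+$ and $f_-$. With suitable phases, it has a pair of opposite simple eigenvalues with eigenspinors $e_\pm=(f_+\pm f_-)/\sqrt2$. For $N=1+\epsilon\tanh z$,
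\be
\langle e_+|N|e_-\rangle=\tfrac12\left(\langle f_+|N|f_+\rangle-\langle f_-|N|f_-\rangle\right)\to-\epsilon
\ee
as $\ell\to\infty$. Since $D^2=D_0^2+\mu^2$, the two eigenvalues remain opposite and simple for $\mu>0$, and the eigenspinors are continuous at $\mu=0$. Taking $\ell$ large, then $\mu$ small, and then $m\to0$ in (\ref{first}) completes the proof of (II).

The metrics just used are prescribed, and we claim no energy condition for them. For (III) we use the exact Majumdar-Papapetrou dust solutions \cite{Das},
\be
ds^2=U^{-2}dt^2-U^2d\bm x^2,\qquad\nabla^2U=-4\pi\rho\,U^3,
\ee
where $\nabla^2$ is the flat Laplacian and the charge density equals the mass density $\rho$. Thus $N=1/U$ and $h=n^2d\bm x^2$ with $n=U^2$. In cylindrical coordinates $(r,\varphi,z)$ put $V=1/(rn)$. A nondegenerate local minimum of $V$ is a stable light ring. Such rings and their long-lived modes are known in strong fields \cite{DS,Keir}. We need one in a weak field, and a thin torus provides it.

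Let $U=1+u$, with $u\to0$ at infinity and
\be
-\nabla^2u=\varrho^{-1}S(y),\qquad y=(r-1,z)/\varrho .
\ee
Here $S$ is a smooth function of $|y|$ with $0\le S\le S_0=1+\delta/2$. It equals $S_0$ near the disc $|y|\le1/S_0$ and vanishes for $|y|\ge1$. As the minor radius $\varrho$ tends to zero, $\sup u=O(\varrho\ln\varrho^{-1})$, so the field is as weak as we please. In the Coulomb integral for $\nabla u$, the sources farther than $L\varrho$ from the field point contribute $O(1/L)$, uniformly in $\varrho$. Consequently $\nabla u$ converges to the field of a straight cylinder, in $C^1$ on bounded sets of $y$, and is uniformly small for large $|y|$. The cylinder field has magnitude at most $S_0/2$ and equals $-S_0y/2$ in the core. There, $-\nabla\ln V$ tends to $(1,0)-S_0y$. By the implicit function theorem, for small $\varrho$ the function $V$ has a nondegenerate local minimum $V_0$, which lies at $z=0$ by symmetry. At that point $\partial_rU=-U/2r$. Writing $N_0$ and $g_0$ for the values of $N$ and $|\nabla N|$ there, we get
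\be
g_0=\tfrac12N_0V_0\to\tfrac12,\qquad g_{\max}\le\tfrac12S_0+o(1).
\label{g0}
\ee
We fix $\varrho$ so that $|g_{\mu\nu}-\eta_{\mu\nu}|<\delta$ and $g_{\max}<(1+\delta)g_0$.

Now take the sector of half-integer angular momentum $J\to\infty$ about the axis, with $0<m\le m_0$ for an arbitrary fixed $m_0$. Let $\sg_{1,2,3}$ refer to the directions $r,\varphi,z$. After the volume factors are absorbed, $D$ acts on $L^2(dr\,dz)$ as
\be
D&=&D_2+JV\sg_2,\nn
D_2&=&-i\,n^{-1/2}(\sg_1\partial_r+\sg_3\partial_z)\,n^{-1/2}.
\ee
We first solve a model without leakage. Outside a small disc $\mathcal B$ about the minimum, replace $n$, $N$ and $V$ by smooth positive functions on the whole $(r,z)$ plane. These are even in $z$ and constant outside a compact set, and $V>V_0$ away from the minimum. In the model,
\be
H^2&=&D_2^2+J^2V^2+J[D_2,V]\sg_2\nn
&&{}+m^2N^2+m\gamma_5\beta[D_2,N].
\label{square}
\ee

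We compare (\ref{square}) with the scalar operator
\be
\cL=-n^{-1}(\partial_r^2+\partial_z^2)\,n^{-1}+J^2(V^2-V_0^2),
\ee
which is unitarily equivalent to a Laplace-Beltrami operator plus a potential with a single nondegenerate well. The harmonic approximation \cite{Simon,HS} states that its $j$th eigenvalue is $Je_j+o(J)$, where $e_j$ is the $j$th level of the oscillator defined by the Hessian at the well. Its lowest eigenvalue is therefore simple and $O(J)$, and is followed by a gap of order $J$. The normalized ground state $f$ is positive, hence even in $z$. It concentrates at the minimum, because $\langle V^2-V_0^2\rangle=O(1/J)$.

The kinetic terms of $H^2$ and $\cL$ differ by a first-order operator with bounded coefficients. Moreover $|\nabla V|\le C(V^2-V_0^2)^{1/2}$, and the last two terms of (\ref{square}) are bounded. The Cauchy-Schwarz inequality therefore gives, as quadratic forms,
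\be
\pm\left(H^2-J^2V_0^2-\cL\right)\le CJ^{-1/2}(\cL+J).
\ee
By the min-max principle, $H^2$ has an isolated cluster of four eigenvalues $J^2V_0^2+O(J)$, whose eigenspace is within $o(1)$ of $f\otimes\mathbb C^4$. On this space $\langle\cL\rangle=O(J)$, so both $D_2$ and $J(V-V_0)$ are $O(J^{1/2})$. It follows that
\be
D=JV_0\sg_2+O(J^{1/2}),\quad H=JV_0\gamma_5\sg_2+O(J^{1/2}).\quad
\label{approx}
\ee
The positive-energy part of the cluster is thus two-dimensional. It is within $o(1)$ of the span of $a=f(\uparrow,0)$ and $b=f(0,\downarrow)$, where $\sg_2{\uparrow}={\uparrow}$ and ${\downarrow}=\sg_3{\uparrow}$. The reflection $z\to-z$, multiplied by $\beta\sg_3$, commutes with $H$ and exchanges $a$ and $b$. Hence $H$ has eigenvectors $\varphi_\pm=(a\pm b)/\sqrt2+o(1)$, with eigenvalues $\lambda_\pm=JV_0+O(1)$.

The splitting is far smaller than these errors, but it follows from an exact relation. Since $[H,D]=im\beta\,\sv\cdot\nabla N$,
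\be
(\lambda_+-\lambda_-)\langle\varphi_+|D|\varphi_-\rangle
=m\,\langle\varphi_+|i\beta\,\sv\cdot\nabla N|\varphi_-\rangle .
\ee
We have $\sg_2(a-b)=a+b$ and $i\beta\sg_1(a-b)=-(a+b)$. By (\ref{approx}), the matrix element on the left is $JV_0(1+o(1))$. That on the right tends to $g_0$ in modulus, because $\nabla N$ is radial at the minimum. Using (\ref{g0}),
\be
\omega=\frac{m\,g_0}{2JV_0}(1+o(1))=\frac{mN_0}{4J}(1+o(1)),
\label{split}
\ee
uniformly for $0<m\le m_0$.

It remains to return to the true spacetime, for which we use an Agmon estimate \cite{HS}. Choose a Lipschitz function $\Phi$ that vanishes near the minimum, equals a constant $2c>0$ outside a smaller disc $\mathcal B'\subset\mathcal B$, and obeys $|\nabla\Phi|^2\le\frac12(V^2-V_0^2)$. Put $\xi=e^{J\Phi}\varphi_\pm$. The real part of $\langle e^{2J\Phi}\varphi_\pm,(H^2-\lambda_\pm^2)\varphi_\pm\rangle=0$, together with (\ref{square}), gives
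\be
\|D_2\xi\|^2+\tfrac12J^2\langle\xi,(V^2-V_0^2)\xi\rangle\le CJ\|\xi\|^2 .
\ee
Since $\xi=\varphi_\pm$ near the minimum and $V^2-V_0^2$ is bounded below by a positive constant elsewhere, $\|\xi\|$ stays bounded. So $\varphi_\pm$ has norm $O(e^{-2cJ})$ outside $\mathcal B'$. Multiply it by a smooth cutoff supported in $\mathcal B$ and equal to one on $\mathcal B'$. The result is a spinor on the true spacetime with $\|(H-\lambda_\pm)\varphi_\pm\|=O(e^{-2cJ})$. By (\ref{split}), this is $o(\omega)$ whenever $e^{-cJ}\le m\le m_0$. In that whole range (\ref{doublet}) and (\ref{rabi}) hold, with
\be
T=\frac{\pi E}{m\,g_0}(1+o(1))=\frac{2\pi J}{mN_0}(1+o(1)).
\ee
Keeping $m$ fixed proves the first claim of (III). Taking $m=e^{-cJ}$ gives $\ln(E/m)=cJ+O(\ln J)$, and rescaling to the physical mass proves the second.

These results show how far each side of the dispute is right. The extra Majorana matrix element of Refs.~\cite{SMP,Reply} is absent, because both neutrino types evolve with the same $H$. For a star of mass $M_*$, spin $J_*$ and radius $R$, the choice $M=N$ gives $F\lesssim M_*/r^2+2J_*/r^3$. If the packet stays localized and leaves radially, the second term of (\ref{bound}) is then at most about $(m/2E)(M_*/R+J_*/R^2)$. This estimate supports Nieves and Pal for SN~1987A. On the other hand, the suppression by $m/E$ is not a general law, and the vertex argument of Ref.~\cite{MT} does not extend to propagation through all weak fields. By (III) a single weak field can remove the suppression, and by (II) the time required need not grow with the energy.

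None of our examples is proposed as an astrophysical source. We have not determined whether the logarithm in (III) can be removed under an energy condition. Nor have we proved that the gravitomagnetic rate $m|B|/4E$ in (\ref{bound}) is optimal, although it agrees with the quasi-classical Lense-Thirring matrix element of Ref.~\cite{Dvornikov} for transverse $B$.

\end{document}
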